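\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, mathrsfs, enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\k{\mathbf k}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\Op{\mathbb O_p}
\def\DD{\mathbb D}
\def\HH{\mathbf H}
\def\Sym{\mathfrak S}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\U{\mathcal U}
\def\sltwo{\mathfrak{sl}_2}
\def\ot{\otimes}
\def\pa{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
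\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\ch}{ch}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bnum}{\begin{enumerate}[{\rm(i)}]}
\newcommand{\bna}{\begin{enumerate}[{\rm(a)}]}
\newcommand{\ee}{\end{enumerate}}

\begin{document}

\title[$p$-DG categorification of Hecke algebras]
{$p$-DG categorification of Iwahori-Hecke algebras \\ and splitting of cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two conjectures of Elias and Qi. The $p$-DG Hecke category of the
symmetric group categorifies the Iwahori-Hecke algebra at a prime root of unity.
In characteristic zero, every morphism in the core of this Hecke category, of a
quiver Hecke algebra of type $ADE$, or of categorified quantum $\sltwo$ is split.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Categorification at a root of unity was proposed by Crane and Frenkel, who
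expected it to produce invariants of four-manifolds \cite{CF}. A homological
framework for it was found by Khovanov \cite{Kh} and developed by Qi \cite{Qi}.
Over a field of characteristic $p$, one equips a graded category with a
derivation $\pa$ of degree $2$ such that $\pa^p=0$. The Grothendieck group of
such a {\em $p$-DG category} is a module over
$$\Op=\Z[q]/(1+q^2+\cdots+q^{2p-2}).$$

In \cite{KQ}, Khovanov and Qi constructed such a derivation on the simply-laced
quiver Hecke algebras of \cite{KL,Ro}, and computed the Grothendieck group in
rank one. In \cite{EQ1,EQ2}, Elias and Qi treated Lauda's $2$-category
$\U(\sltwo)$ \cite{La} and its thick version $\dot\U(\sltwo)$ \cite{KLMS}. Their
main tool is a {\em fantastic filtration}, that is, a direct sum decomposition on
which $\pa$ is strictly triangular. It reduces the computation to the
indecomposable objects.

In \cite{EQ3}, Elias and Qi turned to the Hecke category of the symmetric group
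$\Sym_n$, which categorifies the Iwahori-Hecke algebra at generic $q$
\cite{So,EK}. They constructed a derivation on it, proved that the Hecke relations
hold in its $p$-DG Grothendieck group, and conjectured that this group is the
Iwahori-Hecke algebra over $\Op$. They also exhibited a Bott-Samelson bimodule of
type $A_7$ which is decomposable in every characteristic other than $2$ but has no
non-trivial fantastic filtration. Hence the earlier method does not apply.

All these derivations are defined over $\Z$. In \cite{EQ4}, the same authors
discovered that each of them is the raising operator of an action of $\sltwo$. In
characteristic zero, every morphism space therefore has a largest
finite-dimensional subrepresentation, called its {\em core}. They conjectured that
every morphism in the core is split, so that the core meets the Jacobson radical
trivially \cite[Conjecture 1.12]{EQ4}. They proved this for the nilHecke algebras,
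and suggested that the general case would need a new kind of Hodge theory. To our
knowledge, both conjectures have remained open.

The two conjectures raise the same question:
{\it How can one control $\pa$ without knowing the indecomposable objects?}
We answer it by studying how morphisms depend on a single polynomial variable.

Let us describe the results. Let $\B_n$ be the category of Bott-Samelson bimodules
over $\k[x_1,\ldots,x_n]$ with the derivation of \cite{EQ3}, and let $\HH_n$ be the
Iwahori-Hecke algebra over $\A=\Z[q,q^{-1}]$. For every field $\k$ of
characteristic $p>0$ and every $n$, we obtain an isomorphism of algebras
(Theorem~\ref{th:main})
\begin{equation}\label{eq:goal1}
\Op\ot_\A\HH_n\overset{\sim}{\longrightarrow}K_0(\B_n,\pa).
\end{equation}
For $\k$ of characteristic zero and every homogeneous morphism $f$ in the core, we
show that
\begin{equation}\label{eq:goal2}
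f\circ g\circ f=f\quad\text{for some morphism $g$.}
\end{equation}
This holds for the quiver Hecke algebras of type $ADE$ (Theorem~\ref{th:coreKLR}),
for $\B_n$ (Theorem~\ref{th:coreHecke}), and for $\U(\sltwo)$ and $\dot\U(\sltwo)$
(Theorem~\ref{th:coreU}). These include the four families listed in
\cite[\S1.1]{EQ4}.

Set $t=x_n$. For $1\le k\le n$, we consider the functor
$$F_k\colon\B_{n-1}\longrightarrow\B_n,\qquad
F_k(N)=B_kB_{k+1}\cdots B_{n-1}\,(N\ot\k[t]).$$
We first show that $\Hom(F_lM,F_kN)$ has a $\pa$-stable filtration whose
subquotients are morphism spaces in rank $n-1$ tensored with $\k[t]$ or with
$t\,\k[t]$ (Theorem~\ref{th:filtration}). In characteristic $p$, the subquotients of
the second kind are acyclic. It follows that the Bott-Samelson bimodules of certain
reduced words, one for each element of $\Sym_n$, form a full exceptional
collection. This gives \eqref{eq:goal1}.

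In characteristic zero, we show that a morphism in the core does not depend on $t$,
in a suitable sense. We then move each of the other variables into the last
position, and conclude that certain cokernels are projective
(Proposition~\ref{prop:rotation}). This leads to \eqref{eq:goal2}.

\smallskip
Our use of intertwiners follows the work of Kang, Kashiwara and Oh on quiver Hecke
superalgebras \cite{KKO}, which builds on \cite{KK}. They compare neighboring ranks
through exact sequences involving $\k[t]\ot M$, where $t$ is the variable of the
last strand. To prove that a cokernel is projective, they carry this strand across
the others by intertwiners, at the cost of a monic polynomial in $t$. Our arguments
differ from theirs in three ways.
\bnum
\item The maps in \cite{KKO} are given by formulas. Here the maps are unknown, and
their behavior in $t$ is forced by the nilpotence of $\pa$.
\item In the Hecke category, the intertwiners are replaced by the functors
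$\bullet\ot B_j$, and the argument is applied to the stalks of a bimodule.
\item In characteristic $p$, we use the factor $\k[t]$ to prove vanishing rather
than projectivity.
\ee
The filtrations we use are instances of Soergel's support filtrations \cite{So}.
The acyclicity of $t\,\k[t]$ is taken from \cite{KQ}, and a similar vanishing
enters the treatment of Markov moves in \cite{QS}. Other $\pa$-stable filtrations
on morphism spaces, indexed by double leaves, were constructed in \cite{EQ4}. The
case of $\U(\sltwo)$ and $\dot\U(\sltwo)$ is different in nature: we deduce it
formally from the fantastic filtrations of \cite{EQ2}.

\smallskip
The action of $\sltwo$ also exists on the quiver Hecke algebras of simply-laced
graphs which are not Dynkin diagrams. For those we obtain only a weaker statement
(Remark~\ref{rem:nonDynkin}). We do not treat the affine Hecke category, nor the
canonical basis which \cite{EQ3} expects to accompany \eqref{eq:goal1}.

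\medskip
Sections~2 and~3 collect the facts we need on Bott-Samelson bimodules and on
categories with a derivation. Section~4 defines the derivation on $\B_n$ and lifts
the Hecke relations to exact sequences. Section~5 studies the functors $F_k$.
Section~6 contains the projectivity criterion, and Section~7 applies it to cores.
The isomorphism \eqref{eq:goal1} is proved in Section~8.

\section{Iwahori-Hecke algebras and Bott-Samelson bimodules}

\begin{definition}\label{def:Hecke}
The {\em Iwahori-Hecke algebra} $\HH_n$ is the $\A$-algebra generated by
$b_1,\ldots,b_{n-1}$ with the relations
\begin{gather*}
b_i^2=(q+q^{-1})b_i,\qquad b_ib_j=b_jb_i\quad(|i-j|>1),\\
b_ib_{i+1}b_i-b_i=b_{i+1}b_ib_{i+1}-b_{i+1}.
\end{gather*}
\end{definition}

The elements $\delta_i=b_i-q$ satisfy the braid relations and give the standard
basis $\{\delta_w\}_{w\in\Sym_n}$. Let $(\ ,\ )$ be the $\A$-bilinear form for which
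this basis is orthonormal. If we choose one reduced word $(i_1,\ldots,i_r)$ for each
$w\in\Sym_n$, then the monomials $b_{i_1}\cdots b_{i_r}$ form another basis.

Let $\k$ be a field and $P=P_n=\k[x_1,\ldots,x_n]$ with $\deg x_a=2$. We write $q$
for the grading shift which raises degrees by one, $\Hom$ for the direct sum of the
spaces of homogeneous maps of all degrees, and $MN$ for $M\ot_PN$. Set
$\alpha_i=x_i-x_{i+1}$ and $D_i(f)=(f-s_if)/\alpha_i$.

Let $B_i=P\ot_{P^{s_i}}P$, graded so that $\xi_i=1\ot1$ has degree $-1$. A
{\em Bott-Samelson bimodule} is a product $B=B_{i_1}\cdots B_{i_r}$, and we set
$\ch B=b_{i_1}\cdots b_{i_r}$. These bimodules are free of finite rank on each side.
They form a graded monoidal category $\B_n$. The two {\em dots} are the bimodule
maps
$$m_i\colon B_i\to P,\ \ \xi_i\mapsto1,\qquad
\iota_i\colon P\to B_i,\ \ 1\mapsto x_i\xi_i-\xi_ix_{i+1}.$$
For $u\in\Sym_n$, let $T_u$ be the bimodule which is free on each side on one
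generator $1_u$ of degree $0$, with $1_u\,x_b=x_{u(b)}1_u$. Then
$\overline B_i:=B_i/\iota_i(P)$ is isomorphic to $q^{-1}T_{s_i}$.

\begin{theorem}[\cite{So,EK,EW,Abe}]\label{th:known}
Let $\k$ be any field.
\bnum
\item $\B_n$ is equivalent to the diagrammatic Hecke category of $\Sym_n$ for the
realization $\k^n$.
\item For $B,B'\in\B_n$, the $P$-module $\Hom(B,B')$ is free of graded rank
$(\ch B,\ch B')$.
\item Let $|j-k|=1$. Then $B_jB_kB_j$ is the direct sum of the sub-bimodules
generated by
$$\xi=\xi_j\ot\xi_k\ot\xi_j\quad\text{and}\quad\zeta=\xi_j\ot\iota_k(1)\ot\xi_j.$$
The first is isomorphic to $P\ot_{P^{s_j,s_k}}P$ via $\xi\mapsto1\ot1$. The second
is isomorphic to $B_j$ via $\zeta\mapsto\xi_j$, and the projection onto it is
$f\ot g\ot g'\ot f'\mapsto-fD_j(gg')\,\xi_jf'$.
\ee
\end{theorem}

Let $K$ be the field of fractions of $P$, and let $M$ be a finitely generated
bimodule on which the left and right actions of $P^{\Sym_n}$ agree. Then
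$$M\ot_PK=\bigoplus_{u\in\Sym_n}M_K^u,\qquad
M_K^u=\{m\mid mx_b=x_{u(b)}m\text{ for all }b\}.$$
The {\em stalk} $M^u$ is the image of $M$ in $M^u_K$, regarded as a right
$P$-module. It is an additive functor of $M$, and $\Hom(M,T_u)\simeq\Hom_P(M^u,P)$.

Enumerate $\Sym_n=\{u_1,u_2,\ldots\}$ compatibly with the Bruhat order, starting
from the identity. For $B\in\B_n$, set $\Gamma_jB=B\cap\bigoplus_{i\le j}B_K^{u_i}$.

\begin{theorem}[{\cite[\S\S5--6]{So}}]\label{th:Soergel}
Assume that $\k$ has characteristic zero, and let $B,B'\in\B_n$.
\bnum
\item The stalks of $B$ are free, and $\Gamma_jB/\Gamma_{j-1}B$ is a direct sum of
shifts of $T_{u_j}$.
\item There is a non-zero $p_j\in P$, independent of $B$, such that
$\Hom(T_{u_j},B)=B\cap B_K^{u_j}$ maps isomorphically onto
$(\Gamma_jB/\Gamma_{j-1}B)\,p_j$.
\item The map $\Hom(B',\Gamma_jB)\to\Hom(B',\Gamma_jB/\Gamma_{j-1}B)$ is surjective.
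\ee
\end{theorem}

Here (ii) is \cite[Satz 6.6]{So}, and (iii) follows from the additivity of the rank
formula in \cite[Theorem 5.15]{So}. Consequently, $\Hom(B',B)$ has a filtration,
functorial in $B$ and $B'$, whose subquotients are, up to grading shifts, the free
$P$-modules
\begin{equation}\label{eq:cells}
\Hom(T_u,B)\ot_P\Hom(B',T_u)\qquad(u\in\Sym_n).
\end{equation}

\section{$p$-DG categories and cores}

\subsection{Categories with a derivation}
Set $H=\k[\pa]$ if $\k$ has characteristic zero, and $H=\k[\pa]/(\pa^p)$ if $\k$ has
characteristic $p$. It is a graded Hopf algebra in which $\pa$ is primitive of
degree $2$. A {\em $\pa$-category} is a graded $\k$-linear category whose morphism
spaces are graded $H$-modules and whose composition obeys the Leibniz rule. We
define $\pa$-algebras, $\pa$-modules and $\pa$-bimodules in the same way.

For two $\pa$-modules, $\Hom$ denotes the space of maps of the underlying modules.
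It is an $H$-module by $\pa f=\pa\circ f-f\circ\pa$, and we call $f$ {\em closed} if
$\pa f=0$. Isomorphisms and exact sequences of $\pa$-modules are understood to
consist of closed maps of degree $0$.

We make $P$ a $\pa$-algebra by $\pa x_a=x_a^2$. This derivation commutes with
$\Sym_n$. Let $X_a=Pv$ be the free module of rank one with
\begin{equation}\label{eq:X}
\deg v=-1,\qquad\pa v=-x_av .
\end{equation}
It is a $\pa$-module in characteristic $p$ as well, because the coefficient in
$\pa^p(x_a^jv)$ is a product of $p$ consecutive integers. We also regard $X_a$ as a
$\pa$-bimodule in which $v$ is central.

\subsection{Grothendieck groups}\label{sec:pDG}
In this subsection, $\k$ has characteristic $p$, so that $\pa$-categories are $p$-DG
categories. We recall the basic facts from \cite{Qi}, \cite[\S2]{KQ} and
\cite[\S4]{EQ2}.

Every graded $H$-module is a direct sum of cyclic modules. It is {\em acyclic} if it
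is free, or equivalently if $\Ker\pa=\im\pa^{p-1}$. Extensions of acyclic modules are
acyclic, and so is the tensor product of an acyclic module with any module. We call
an $H$-module $M$ {\em stably finite} if it is the direct sum of a
finite-dimensional module $V$ and an acyclic module. The graded dimension of $V$
then gives a well-defined class $[M]\in\Op$.

Let $\C$ be a $p$-DG category. Its derived category $\D(\C)$ is the homotopy category
of right $\pa$-modules $X$ over $\C$, modulo those for which every $X(B)$
$(B\in\C)$ is acyclic. Short exact sequences give distinguished triangles. For
$h(B)=\Hom(\bullet,B)$, the morphisms $q^jh(B)\to X$ in $\D(\C)$ form the degree $j$
part of $\Ker\pa/\im\pa^{p-1}$ on $X(B)$. The category $\D^c(\C)$ of compact objects
is the thick subcategory generated by the modules $q^jh(B)$. Its Grothendieck group
$K_0(\C,\pa)$ is an $\Op$-module, and $[X\ot V]=[V][X]$ for any finite-dimensional
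$H$-module $V$. We write $[B]$ for $[h(B)]$. If $\C$ is monoidal, then $K_0(\C,\pa)$
is an algebra with $[B][B']=[BB']$.

\begin{lemma}\label{lem:acyclic}\hfill
\bnum
\item Let $\pa t=t^2$. Then $M\ot t\,\k[t]$ is acyclic for every $H$-module $M$.
\item Every finitely generated $\pa$-module over $P$ is stably finite.
\ee
\end{lemma}

\begin{proof}
(i) The elements $t^{jp+1}$ $(j\ge0)$ form an $H$-basis of $t\,\k[t]$.

(ii) The space $\Ker\pa/\im\pa^{p-1}$ is finitely generated over
$\k[x_1^p,\ldots,x_n^p]$. It is killed by each $x_a^p$, since
$x_a^pm=-\pa^{p-1}(x_am)$ when $\pa m=0$. Hence it is finite-dimensional. Its
dimension is the number of non-free cyclic summands.
\end{proof}

\subsection{Cores}
In this subsection, $\k$ has characteristic zero.

\begin{definition}
The {\em core} of an $H$-module $M$ is
$$\Core M=\{m\in M\mid\pa^rm=0\text{ for some }r\}.$$
A morphism $f$ is {\em split} if $fgf=f$ for some morphism $g$.
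\end{definition}

For the morphism spaces considered in \cite{EQ4}, this is the largest
finite-dimensional $\sltwo$-submodule \cite[\S1.3]{EQ4}. By a {\em core morphism} of
a $\pa$-category, we mean a homogeneous element in the core of the morphism space
between two finite direct sums of shifted objects.

If $f\neq0$ is homogeneous and split, then we may take $g$ homogeneous, and $fg$ is a
non-zero idempotent. Hence $f$ is not in the graded Jacobson radical. A map between
projective modules is split if and only if its cokernel is projective.

\section{The derivation on the Hecke category}

In this section and the next, $\k$ is an arbitrary field.

\subsection{Definition of the derivation}
We make $B_i$ a $\pa$-bimodule by identifying it with $P\ot_{P^{s_i}}X_i$; that is,
\begin{equation}\label{eq:dB}
\pa\xi_i=-\xi_ix_i .
\end{equation}
By the Leibniz rule, all Bott-Samelson bimodules become $\pa$-bimodules, and $\B_n$
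becomes a monoidal $\pa$-category. Since $\iota_i(1)$ is central, a direct
computation gives
\begin{equation}\label{eq:dots}
\pa m_i=x_i\,m_i,\qquad\pa\iota_i=x_{i+1}\,\iota_i .
\end{equation}
In particular, $\overline B_i$ is a $\pa$-bimodule, and $m_i$ is a closed surjection
$B_i\to X_i$.

The left $P$-basis $\{\xi_i,\xi_ix_i\}$ of $B_i$ spans a $\pa$-stable subspace. Taking
tensor products, we see that
\begin{equation}\label{eq:generated}
\parbox{0.8\textwidth}{every $B\in\B_n$ is generated as a left $P$-module by a
finite-dimensional graded $\pa$-stable subspace.}
\end{equation}

Let $w_0$ be the longest element of $\Sym_n$.

\begin{lemma}\label{lem:duality}
There is a contravariant monoidal equivalence $\DD$ on the bimodules which are free
of finite rank on the left. It is compatible with derivations, and it satisfies
$\DD T_u\simeq T_{w_0uw_0}$ and, as $\pa$-bimodules, $\DD B_i\simeq B_{n-i}$.
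\end{lemma}

\begin{proof}
Let $M^*$ be the space of left $P$-linear maps $M\to P$, with
$(f\phi f')(m)=f\phi(mf')$. The formula $(\phi\ot\psi)(m\ot m')=\phi(m\,\psi(m'))$
defines an isomorphism $M^*N^*\simeq(MN)^*$ which commutes with $\pa$, and we have
$T_u^*\simeq T_u$. The bimodule $B_i^*$ is isomorphic to $B_i$, with generator
$\phi(f\xi_if')=fD_i(f')$. Evaluating on $\xi_i$ and $\xi_ix_i$, we find
$\pa\phi=-\phi\,x_{i+1}$. Now define $\DD M$ by twisting both actions on $M^*$ by
$x_a\mapsto x_{n+1-a}$.
\end{proof}

\begin{remark}
The derivation of \cite{EQ3,EQ4} sends $x_a$ to $x_a^2$ and multiplies the two dots by
$x_i$ and $x_{i+1}$. The two possible orders are exchanged by
$x_a\mapsto x_{n+1-a}$, so we may assume that the order is that of \eqref{eq:dots}.
Then it coincides with our $\pa$, for the following reason.

The difference $d$ of the two derivations kills polynomials and dots. Let
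$\phi\colon B\to B'$ be the merging trivalent vertex, or a $4$- or $6$-valent vertex.
Let $r$ and $r'$ be the lengths of $B$ and $B'$. By the defining relations \cite{EW},
composing $\phi$ with a dot on any input gives an identity map in the first case, and
an expression in dots and trivalent vertices in the other cases. If $d$ kills these
composites, then $d\phi$ factors through the corresponding product of the
$\overline B_i$, which is $q^{-r}T_u$ for some $u$. The word of $B'$ has exactly one
subexpression for $u$. Hence $\Hom(T_u,B')\simeq\Hom(\DD B',\DD T_u)$ is generated by
one element of degree $r'$. As $r+r'>\deg\phi+2$, we get $d\phi=0$. Thus $d$ kills
the merging vertices, then the splitting vertices by duality, and then all the
generators.
\end{remark}

\subsection{The Hecke relations}
The next proposition is the bimodule form of a result of \cite{EQ3}. We include the
proof in order to fix the conventions. Let $C_i=P\ot_{P^{s_i,s_{i+1}}}P$, with
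generator $\eta_i$ of degree $-3$ and $\pa\eta_i=-\eta_i(2x_i+x_{i+1})$.

\begin{proposition}\label{prop:relations}
We have $B_iB_j\simeq B_jB_i$ as $\pa$-bimodules for $|i-j|>1$. Moreover, there are
exact sequences of $\pa$-bimodules
\begin{gather}
0\to qB_i\to B_iB_i\to q^{-1}B_i\to0,\label{eq:R1}\\
0\to C_i\to B_iB_{i+1}B_i\to B_i\to0,\label{eq:R2}\\
0\to B_{i+1}\to B_{i+1}B_iB_{i+1}\to C_i\to0,\label{eq:R3}
\end{gather}
which split as sequences of bimodules.
\end{proposition}

\begin{proof}
The first assertion holds because $B_i$ and $B_j$ involve disjoint sets of variables.

The bimodule $B_iB_i$ is the direct sum of two shifted copies of $B_i$, generated by
$\xi=\xi_i\ot\xi_i$ and $\xi'=\xi_ix_i\ot\xi_i$. We have $\pa\xi'=-\xi'x_i$ and
$\pa\xi=-\xi x_i-\xi'$, which gives \eqref{eq:R1}.

For the other two sequences, we take $i=1$ to simplify the notation, and use the
elements $\xi,\zeta$ of Theorem~\ref{th:known} (iii). Write $z_a$, $z'_a$, $y_a$ for
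the multiplication by $x_a$ in the second, third and fourth tensor factors $P$.

In $B_1B_2B_1$, we have $z_1=z'_1$ and $z'_1+z'_2=y_1+y_2$. By \eqref{eq:dB} and
\eqref{eq:dots},
$$\pa\xi=-(z_1+z'_2+y_1)\xi=-(2y_1+y_2)\xi,\qquad\pa\zeta=(z_3-z_1-y_1)\zeta .$$
Since $D_1\bigl((x_3-x_1)(x_2-x_3)\bigr)=0$, the element $(z_3-z_1)\zeta$ lies in
$P\xi P$. This gives \eqref{eq:R2}.

In $B_2B_1B_2$, we have $z'_1=y_1$ and $\zeta=(z_1-z'_2)\xi=(z'_1-z_2)\xi$. Hence
$$\pa\zeta=-y_2\zeta,\qquad\pa\xi=-(z_2+z'_1+y_2)\xi=-(2y_1+y_2)\xi+\zeta,$$
which gives \eqref{eq:R3}.
\end{proof}

\section{The functors $F_k$}

\subsection{Definition of the functors}
Set $P'=P_{n-1}$ and $t=x_n$. For a module or bimodule $N$ over $P'$, we write
$N[t]=N\ot\k[t]$. If $N\in\B_{n-1}$, then $N[t]$ is the object of $\B_n$ given by the
same word. For $1\le k\le n$, define
$$F_k(N)=B_kB_{k+1}\cdots B_{n-1}\,N[t],\qquad c_k=s_ks_{k+1}\cdots s_{n-1}.$$
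Every $w\in\Sym_n$ is uniquely a product $c_kw'$ with $w'\in\Sym_{n-1}$. Here
$k=w(n)$, and the lengths add. Starting from $G_1=\k$ for $n=0$, we define
inductively
$$G_w=F_k(G_{w'}).$$
Thus $G_w$ is the Bott-Samelson bimodule of a reduced word for $w$.

\begin{lemma}\label{lem:devissage}
Let $\mathscr X$ be a class of $\pa$-bimodules which contains every $G_w$ and is
closed under isomorphisms and grading shifts. Consider the sequences obtained from
\eqref{eq:R1}--\eqref{eq:R3} by tensoring with Bott-Samelson bimodules on both sides.
Assume that, whenever two terms of such a sequence lie in $\mathscr X$, so does the
third. Then $\mathscr X$ contains every Bott-Samelson bimodule.
\end{lemma}

\begin{proof}
We use induction on the length of the word. By Proposition~\ref{prop:relations} and
the induction hypothesis, membership in $\mathscr X$ is unchanged by braid moves, and
it holds for a word with two equal adjacent letters. By Tits' solution of the word
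problem, braid moves transform any word either into such a word or into the word of
some $G_w$.
\end{proof}

\subsection{Filtrations}
For $1\le a\le n$, set $U_a=\overline B_a\overline B_{a+1}\cdots\overline B_{n-1}$. As
a bimodule, it is a shift of $T_{c_a}$, and hence it is invertible. Its generator
$e_a$ satisfies
\begin{equation}\label{eq:U}
x_ae_a=e_at,\qquad\pa e_a=-e_a(x_a+x_{a+1}+\cdots+x_{n-1}).
\end{equation}
Note that $t$ does not occur in $\pa e_a$. For $N\in\B_{n-1}$ and $k<a\le n$, we
introduce the $\pa$-bimodules over $P'$
$$N_{k,a}=B_k\cdots B_{a-2}\,N,\qquad N^{k,a}=B_k\cdots B_{a-2}\,X_{a-1}\,N,
\qquad N^{k,k}=N .$$
In the next lemma, $t$ acts on the right and the $x_b$ act on the left.

\begin{lemma}\label{lem:layers}
Let $N\in\B_{n-1}$ and $1\le k\le n$.
\bnum
\item There is a filtration $0=\Phi_{n+1}\subset\Phi_n\subset\cdots\subset\Phi_k=F_k(N)$
by $\pa$-bimodules such that
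$$\Phi_k/\Phi_{k+1}\simeq U_k\,N[t],\qquad
\Phi_a/\Phi_{a+1}\simeq q^{-1}U_a\,(N_{k,a}\ot t\,\k[t])\quad(a>k).$$
In particular, $F_k(N)$ is killed by $\prod_{b\ge k}(t-x_b)$.
\item For $k\le a\le n$, there is a closed surjection
$\pi_a\colon F_k(N)\to U_a\,N^{k,a}[t]$ whose kernel is killed by
$\prod_{b\ge k,\,b\neq a}(t-x_b)$.
\ee
\end{lemma}

\begin{proof}
(i) The bimodules $B_k\cdots B_{a-1}U_aN[t]$ for $a=n,n-1,\ldots,k$ form a chain of
quotients of $F_k(N)$. We let $\Phi_{a+1}$ be the kernel of the map onto the $a$-th
one. For $a>k$, we then have
$$\Phi_a/\Phi_{a+1}\simeq B_k\cdots B_{a-2}\;\iota_{a-1}(P)\;U_aN[t].$$
The generator of $\iota_{a-1}(P)$ has degree $1$, and $\pa$ multiplies it by $x_a$.
Since $x_ae_a=e_at$, we get $\iota_{a-1}(P)\,U_a\simeq q^{-1}U_a(P'\ot t\,\k[t])$.
Finally, $U_a$ commutes with $B_k,\ldots,B_{a-2}$, because these involve only
$x_1,\ldots,x_{a-1}$.

(ii) For $a=k$, we take the projection onto $\Phi_k/\Phi_{k+1}$. For $a>k$, we project
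onto $B_k\cdots B_{a-1}U_aN[t]$, apply $m_{a-1}\colon B_{a-1}\to X_{a-1}$, and move
$U_a$ to the left as before. By (i), the space $K\ot_PF_k(N)$ is the direct sum of the
eigenspaces of $t$ with eigenvalues $x_k,\ldots,x_n$. The dimension of the
$x_a$-eigenspace is the rank of $\Phi_a/\Phi_{a+1}$, which is also the rank of the
target of $\pi_a$. Since $t$ acts on this target as $x_a$, the kernel of $\pi_a$ lies
in the sum of the other eigenspaces.
\end{proof}

\begin{theorem}\label{th:filtration}
Let $M,N\in\B_{n-1}$ and $1\le k,l\le n$. The $H$-submodules $\Hom(F_lM,\Phi_a)$ of
$\Hom(F_lM,F_kN)$ form a filtration whose $a$-th subquotient is zero for $a<l$, and
for $a\ge l$ is isomorphic to
$$\begin{cases}
\Hom(M^{l,k},N)\ot\k[t]&\text{if $a=k$,}\\
q^{-1}\Hom(M^{l,a},N_{k,a})\ot t\,\k[t]&\text{if $a>k$.}
\end{cases}$$
\end{theorem}

\begin{proof}
The $a$-th subquotient embeds into $\Hom(F_lM,\Phi_a/\Phi_{a+1})$. The bimodule
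$\Phi_a/\Phi_{a+1}$ is free on the left and is killed by $t-x_a$. Hence $t-x_b$ acts
injectively on it for $b\ne a$. By Lemma~\ref{lem:layers}, every map
$F_lM\to\Phi_a/\Phi_{a+1}$ is zero if $a<l$, and factors through $\pi_a$ if $a\ge l$.
Cancelling the invertible bimodule $U_a$, we see that $\Hom(F_lM,\Phi_a/\Phi_{a+1})$ is
the $H$-module in the statement.

It remains to prove that these embeddings are surjective, and we do so by comparing
graded dimensions. Substituting $b_i=\delta_i+q$ from the right, we obtain
$$\ch F_kN=\delta_{c_k}\ch N+q\sum_{a>k}\delta_{c_a}\ch N_{k,a},$$
and similarly for $F_lM$. For $g,g'\in\HH_{n-1}$, the pairing
$(\delta_{c_a}g,\delta_{c_b}g')$ equals $(g,g')$ if $a=b$ and vanishes otherwise. Thus
$(\ch F_lM,\ch F_kN)$ is a sum of terms indexed by $a\ge\max(k,l)$. We have
$M^{l,a}\simeq q^{-1}M_{l,a}$ as graded bimodules for $a>l$, and
$q^{-1}t\,\k[t]\simeq q\,\k[t]$ as graded spaces. Hence Theorem~\ref{th:known} (ii), in
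ranks $n$ and $n-1$, shows that the graded dimension of $\Hom(F_lM,F_kN)$ is the sum of
those of the spaces in the statement.
\end{proof}

\section{Constant modules and projectivity}

In this section and the next, $\k$ has characteristic zero.

\begin{definition}
A $\pa$-module over $P$ is {\em constant} if it is isomorphic to $L[t]$ for some
finitely generated $\pa$-module $L$ over $P'$.
\end{definition}

\begin{lemma}\label{lem:constant}
Let $L_1$ and $L_2$ be finitely generated $\pa$-modules over $P'$.
\bnum
\item Every finitely generated $\pa$-stable $P'$-submodule of $L_1[t]$ is contained in
$L_1$.
\item Every $f\in\Core\Hom_P(L_1[t],L_2[t])$ has the form $f_0\ot\id_{\k[t]}$ with
$f_0\in\Hom_{P'}(L_1,L_2)$.
\item Let $0\to L_1[t]\to M\to L_2[t]\to0$ be an exact sequence of $\pa$-modules. If $M$
is generated over $P$ by a finite-dimensional graded $\pa$-stable subspace $V$, then
$M$ is constant.
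\ee
\end{lemma}

\begin{proof}
(i) The degrees in $t$ of the elements of such a submodule are bounded. On the other
hand, if $m$ has degree $r>0$ in $t$, then $\pa m$ has degree $r+1$, because
$\pa t^r=rt^{r+1}$.

(ii) Apply (i) to the submodule $\sum_j(\pa^jf)(L_1)$ of $L_2[t]$.

(iii) The $P'$-module $L=P'V$ is finitely generated and $\pa$-stable, and $L[t]\to M$ is
surjective. By (i), $L\cap L_1[t]$ lies in $L_1$, and the image of $L$ in $L_2[t]$ lies
in $L_2$. Hence $L[t]\to M$ is also injective.
\end{proof}

The following criterion resembles the projectivity argument in \cite[\S8]{KKO}.
For a $P$-module $C$, let $s_j^*C$ denote its twist by $s_j$.

\begin{proposition}\label{prop:rotation}
Let $\mathscr C$ be a class of finitely generated $P$-modules with the following
properties.
\bna
\item Every $C\in\mathscr C$ is isomorphic to $C_0[t]$ for some $P'$-module $C_0$.
\item For $C\in\mathscr C$ and $1\le j<n$, there is $C'\in\mathscr C$ such that
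$(s_j^*C)[\alpha_j^{-1}]$ is a direct summand of $C'[\alpha_j^{-1}]$.
\ee
Then every $C\in\mathscr C$ is projective.
\end{proposition}

\begin{proof}
Let $\Omega$ be an algebraically closed field of infinite transcendence degree over
$\k$. Every prime ideal of $P$ is the kernel $\mathfrak p_z$ of the evaluation at some
$z\in\Omega^n$. Let $Z$ be the set of those $z$ for which some member of $\mathscr C$ is
not free at $\mathfrak p_z$.

By faithful flatness, $C_0[t]$ is free at $\mathfrak p_z$ if and only if $C_0$ is free at
$\mathfrak p_z\cap P'$. Hence, by (a), the set $Z$ is stable under arbitrary changes of
the last coordinate. By (b), if $z\in Z$ and $z_j\ne z_{j+1}$, then $s_jz\in Z$. The
same is trivially true if $z_j=z_{j+1}$. Thus $Z$ is $\Sym_n$-stable, and so it is
stable under arbitrary changes of any coordinate. If $Z$ were non-empty, it would
contain a point with $\mathfrak p_z=0$. This is impossible, since every module is free
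at the zero ideal.
\end{proof}

\section{Splitting of cores}

\subsection{Quiver Hecke algebras}
Let $I$ be the vertex set of an oriented graph without loops or multiple edges, and let
$(a_{ij})$ be its Cartan matrix. The {\em quiver Hecke algebra} $R(n)$ of \cite{KL,Ro}
is generated by idempotents $e(\nu)$ $(\nu\in I^n)$, commuting elements
$x_1,\ldots,x_n$, and crossings $\tau_1,\ldots,\tau_{n-1}$. We normalize the relations
so that
$$(x_k\tau_k-\tau_kx_{k+1})e(\nu)=(\tau_kx_k-x_{k+1}\tau_k)e(\nu)
=\delta_{\nu_k,\nu_{k+1}}e(\nu),$$
and so that $\tau_k^2e(\nu)$ is $0$, $\pm\alpha_ke(\nu)$ or $e(\nu)$ according as $\nu_k$
and $\nu_{k+1}$ are equal, adjacent or neither. The derivation of \cite{KQ,EQ4} is given
by $\pa e(\nu)=0$, $\pa x_k=x_k^2$ and
\begin{equation}\label{eq:dtau}
\pa(\tau_ke(\nu))=(\delta_{\nu_k,\nu_{k+1}}-a_{\nu_k\nu_{k+1}}\,x_k\tau_k)\,e(\nu).
\end{equation}
We regard $e(\nu)R(n)e(\mu)$ as the space of maps $R(n)e(\nu)\to R(n)e(\mu)$.

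\begin{lemma}\label{lem:KLRconstant}
For $\kappa,\nu\in I^n$, the left $P$-module $e(\kappa)R(n)e(\nu)$ is constant.
\end{lemma}

\begin{proof}
Let $R'$ be the subalgebra generated by the idempotents, $x_1,\ldots,x_{n-1}$ and
$\tau_1,\ldots,\tau_{n-2}$. Set $L=\sum_{a=1}^nR'\tau_{n-1}\cdots\tau_a$. By the basis
theorem \cite{KL,Ro}, $L$ is finitely generated over $P'$ and $R(n)=\k[t]\ot L$. It is
enough to show that $L$ is $\pa$-stable.

The algebra $R'$ is $\pa$-stable. By \eqref{eq:dtau}, the element
$\pa(\tau_{n-1}\cdots\tau_ae(\nu))$ is a linear combination of
$$x_b\,\tau_{n-1}\cdots\tau_ae(\nu)\quad\text{and}\quad
(\tau_{b-1}\cdots\tau_a)\,\tau_{n-1}\cdots\tau_{b+1}e(\nu)\qquad(a\le b<n).$$
All of these lie in $L$.
\end{proof}

\begin{theorem}\label{th:coreKLR}
If the graph is a Dynkin diagram of type $ADE$, then every core morphism of $R(n)$ is
split.
\end{theorem}

\begin{proof}
Let $C$ be the cokernel of a core morphism. By Lemma~\ref{lem:KLRconstant} and
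Lemma~\ref{lem:constant} (ii), the $P$-modules $e(\kappa)C$ satisfy condition (a) of
Proposition~\ref{prop:rotation}.

Define the intertwiner $\varphi_je(\kappa)$ to be $\tau_je(\kappa)$ if
$\kappa_j\ne\kappa_{j+1}$, and $(x_j\tau_j-\tau_jx_j)e(\kappa)$ otherwise. We have
$\varphi_jg=(s_jg)\varphi_j$ for $g\in P$, and $\varphi_j^2e(\kappa)$ is either
$e(\kappa)$ or $\pm\alpha_je(\kappa)$. Hence $\varphi_j$ identifies $s_j^*(e(\kappa)C)$
with $e(s_j\kappa)C$ after inverting $\alpha_j$, which gives condition (b). Therefore $C$
is projective over $P$.

Assume $C\ne0$. Then the elementary symmetric polynomials in $x_1,\ldots,x_n$ form a
central $C$-regular sequence of length $n$. A central element $z$ of positive degree acts
by zero on $\Ext^*(M,S)$ for every graded simple module $S$. So, if $z$ is regular on a
finitely generated graded module $M\ne0$, then the projective dimension of $M/zM$ is one
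more than that of $M$. In finite type, McNamara proved that $R(n)$ has graded global
dimension $n$ (\cite[Theorem 4.7]{Mc}; see also \cite{BKM}). Hence $C$ has projective
dimension $0$ over $R(n)$.
\end{proof}

\begin{remark}\label{rem:nonDynkin}
The Dynkin hypothesis was used only in the last paragraph. For an arbitrary graph, the
proof shows that the cokernel of a core morphism is projective over $P$. We do not know
whether it is projective over $R(n)$.
\end{remark}

\subsection{The Hecke category}
Let $M$ be a $\pa$-bimodule as in the definition of stalks. The derivation extends to
$M\ot_PK$. Differentiating the equation $mx_b=x_{u(b)}m$ shows that it preserves each
$M^u_K$. Hence the stalks of $M$ are $\pa$-modules.

\begin{proposition}\label{prop:stalks}
The stalks of every Bott-Samelson bimodule are constant.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:devissage} to the class of $\pa$-bimodules all of whose stalks
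are constant.

Let $u=c_av$ with $v\in\Sym_{n-1}$. By Lemma~\ref{lem:layers}, the stalk of $F_k(N)$ at
$u$ is zero if $a<k$. If $a\ge k$, then $\pi_a$ identifies it with
$e_a\ot(N^{k,a})^v[t]$, which is constant by \eqref{eq:U}. Hence the class contains every
$G_w$.

The sequences in Lemma~\ref{lem:devissage} split as sequences of bimodules, so they remain
exact on stalks. If the middle stalk and one outer stalk are constant, then the third is
constant by Lemma~\ref{lem:constant} (ii). Suppose that the two outer stalks are constant.
The middle term is a Bott-Samelson bimodule, and on a stalk the left and right actions
differ only by a permutation of the variables. Hence the middle stalk is constant by
\eqref{eq:generated} and Lemma~\ref{lem:constant} (iii).
\end{proof}

\begin{proposition}\label{prop:stalksplit}
Let $f$ be a core morphism of $\B_n$ and $u\in\Sym_n$. Then $\Hom(f,T_u)$ and
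$\Hom(T_u,f)$ are split maps of free $P$-modules.
\end{proposition}

\begin{proof}
Let $\mathscr C$ be the class of the cokernels of the maps $f^u$ induced on stalks, where
$f$ ranges over {\em all} core morphisms and $u$ over $\Sym_n$. It satisfies condition (a)
of Proposition~\ref{prop:rotation}, by Proposition~\ref{prop:stalks} and
Lemma~\ref{lem:constant} (ii).

After inverting $\alpha_j$, the bimodule $B_j$ becomes isomorphic to $P\oplus T_{s_j}$.
Thus there is an isomorphism, functorial in $B$,
$$(BB_j)^{us_j}[\alpha_j^{-1}]\simeq B^{us_j}[\alpha_j^{-1}]\oplus(s_j^*B^u)[\alpha_j^{-1}].$$
Since $f\ot\id_{B_j}$ is again a core morphism, condition (b) holds for $C=\Coker f^u$ with
$C'=\Coker(f\ot\id_{B_j})^{us_j}$.

Therefore $f^u$ has projective cokernel. As the stalks are free, $f^u$ is split, and so is
its transpose $\Hom(f,T_u)$. By Lemma~\ref{lem:duality}, $\DD f$ is a core morphism, and
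$\DD$ identifies $\Hom(T_u,f)$ with $\Hom(\DD f,T_{w_0uw_0})$ up to an automorphism of $P$.
This proves the second assertion.
\end{proof}

\begin{theorem}\label{th:coreHecke}
Every core morphism of $\B_n$ is split.
\end{theorem}

\begin{proof}
Let $f\colon B\to B'$ be a core morphism, and consider the map of free right $P$-modules
$$\Psi\colon\Hom(B',B)\longrightarrow\Hom(B,B'),\qquad g\longmapsto fgf .$$
We have $\Hom(B',B)\ot_PK=\bigoplus_u\Hom_K((B')^u_K,B^u_K)$, and similarly for the target.
Let $r_u$ be the rank of $f\colon B_K^u\to(B')^u_K$. Then $\Psi\ot K$ has rank
$\sum_ur_u^2$. Its image contains $f$, because every map of vector spaces is split.

The map $\Psi$ respects the filtrations with subquotients \eqref{eq:cells}. On the
subquotient indexed by $u$, it induces $\Hom(T_u,f)\ot\Hom(f,T_u)$. By
Proposition~\ref{prop:stalksplit}, this map has rank $r_u^2$ over the residue field of
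every prime ideal of $P$. The subquotients are free, and the rank of a filtered linear map
is at least the sum of the ranks on the subquotients. Hence $\Psi$ has rank at least
$\sum_ur_u^2$ over every residue field. This is its generic rank, so $\Psi$ has constant
rank and $\Coker\Psi$ is projective. The class of $f$ in $\Coker\Psi$ is a torsion element,
and therefore it is zero.
\end{proof}

\subsection{The $2$-categories $\U(\sltwo)$ and $\dot\U(\sltwo)$}
Let $\mathcal Y$ be a set of objects of a $\pa$-category. An object $X$ has a
{\em fantastic filtration by $\mathcal Y$} if there are $Y_1,\ldots,Y_r\in\mathcal Y$ and
homogeneous morphisms $\rho_a\colon X\to Y_a$, $\sigma_a\colon Y_a\to X$ such that
\begin{equation}\label{eq:fantastic}
\rho_a\sigma_b=\delta_{a,b}\,\id,\qquad\sum_a\sigma_a\rho_a=\id_X,\qquad
\rho_a\,\pa(\sigma_b)=0\quad(a\ge b).
\end{equation}
The proof of the next lemma is a variant of Ringel's process of simplification \cite{Ri}.

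\begin{lemma}\label{lem:bricks}
Assume that $\Core\End(Y)=\k$ for $Y\in\mathcal Y$, and that $\Core\Hom(Y,Y')=0$ for
distinct $Y,Y'\in\mathcal Y$. Then every core morphism $f\colon X\to X'$ between objects
with fantastic filtrations by $\mathcal Y$ is split.
\end{lemma}

\begin{proof}
We extend scalars to $\k[s]$, where $\pa s=1$. For any $H$-module $M$, the closed elements
of $M\ot\k[s]$ are exactly the sums $\tilde m=\sum_j(-s)^j\pa^jm/j!$ with $m\in\Core M$. It
suffices to show that $\tilde f$ is split, since we can then set $s=0$.

By \eqref{eq:fantastic}, the matrix $\theta=(\rho_a\pa\sigma_b)$ of $X$ and the corresponding
matrix $\theta'$ of $X'$ are strictly upper triangular. The matrix $A$ of $\tilde f$
satisfies
\begin{equation}\label{eq:matrix}
\pa A+\theta'A-A\theta=0 .
\end{equation}
We claim that every solution $A$ of \eqref{eq:matrix} over $\k[s]$ is split, for any
strictly upper triangular $\theta,\theta'$ over $\k[s]$. We use induction on the number of
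columns.

If the first column of $A$ is zero, we delete it. Otherwise, its last non-zero entry
$A_{b1}$ is closed by \eqref{eq:matrix}, and hence it is a non-zero scalar. Let $g$ be
obtained from the identity matrix by replacing its $b$-th column with the first column of
$A$. It is invertible and upper triangular, with scalars on the diagonal. Replacing $A$ by
$g^{-1}A$ and $\theta'$ by $g^{-1}\pa g+g^{-1}\theta'g$, we may assume that the first column
of $A$ is the $b$-th unit vector. Then \eqref{eq:matrix} shows that the $b$-th column of
$\theta'$ vanishes. Thus the matrix $A'$ obtained by deleting the first column and the
$b$-th row of $A$ satisfies an equation of the same form, and it is split by induction.
Column operations transform $A$ into $\id\oplus A'$, which proves the claim.
\end{proof}

\begin{theorem}\label{th:coreU}
Every core morphism of $\U(\sltwo)$ or of $\dot\U(\sltwo)$ is split.
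\end{theorem}

\begin{proof}
The first $2$-category is a full sub-$2$-category of the second, so we consider
$\dot\U(\sltwo)$. Let $\mathcal Y$ consist of the $1$-morphisms $E^{(a)}F^{(b)}1_\lambda$ with
$\lambda\le b-a$ and $F^{(b)}E^{(a)}1_\lambda$ with $\lambda>b-a$. By \cite{La,KLMS}, the
morphism spaces between them are non-negatively graded, and their degree $0$ parts are
spanned by the identity maps. The core is a finite-dimensional $\sltwo$-module whose weights
are the degrees \cite[Theorem 1.1]{EQ4}. Hence it lies in degree $0$, and $\mathcal Y$
satisfies the hypothesis of Lemma~\ref{lem:bricks}.

Elias and Qi proved in \cite{EQ2} that the direct sum decompositions of $E^{(a)}E^{(b)}$,
$F^{(a)}F^{(b)}$, $E^{(a)}F^{(b)}$ and $F^{(b)}E^{(a)}$ constructed in \cite{KLMS} are fantastic
filtrations. Iterating them gives a fantastic filtration by $\mathcal Y$ on every product of
divided powers. Their result is stated in characteristic $p$. However, the maps involved and
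the derivation are defined over $\Z$, where the morphism spaces are free abelian groups
\cite{KLMS}. The identities \eqref{eq:fantastic} hold modulo every prime, so they hold over
$\Z$, and hence over $\k$. Now Lemma~\ref{lem:bricks} applies.
\end{proof}

\section{Categorification}

In this final section, $\k$ is a field of characteristic $p>0$.

We define a total order $\prec$ on $\Sym_n$ by induction on $n$. For $y=c_ly'$ and $w=c_kw'$
with $y',w'\in\Sym_{n-1}$, we put $y\prec w$ if either $l>k$, or $l=k$ and $y'\prec w'$.

\begin{proposition}\label{prop:exceptional}\hfill
\bnum
\item If $y\prec w$, then $\Hom(G_y,G_w)$ is acyclic.
\item The inclusion $\k\,\id\subset\End(G_w)$ is a quasi-isomorphism.
\ee
\end{proposition}

\begin{proof}
Let $M,N\in\B_{n-1}$. By Lemma~\ref{lem:acyclic} (i), all the subquotients with $a>k$ in
Theorem~\ref{th:filtration} are acyclic. If $l>k$, there are no others, and so
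$\Hom(F_lM,F_kN)$ is acyclic.

If $l=k$, the projection of $\Hom(F_kM,F_kN)$ onto $\Hom(M,N)\ot\k[t]$ has acyclic kernel.
It sends $F_k(f)$ to $f\ot1$, and the map $f\mapsto f\ot1$ is injective with acyclic
cokernel. Hence
$$F_k\colon\Hom(M,N)\longrightarrow\Hom(F_kM,F_kN)$$
is a quasi-isomorphism. Both assertions now follow by induction on $n$.
\end{proof}

Enumerate $\Sym_n$ as $w_1\prec w_2\prec\cdots\prec w_{n!}$. The next proposition says that
the $h(G_{w_j})$ form a full exceptional collection. Its proof follows the usual argument
for such collections \cite{Bo}. The point is that no direct summands need to be taken.

\begin{proposition}\label{prop:full}
For every $X\in\D^c(\B_n)$, there are finite-dimensional $H$-modules $V_j$ and distinguished
triangles
$$h(G_{w_j})\ot V_j\longrightarrow X^{(j-1)}\longrightarrow X^{(j)}\overset{+1}{\longrightarrow}
\qquad(1\le j\le n!)$$
with $X^{(0)}=X$ and $X^{(n!)}\simeq0$.
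\end{proposition}

\begin{proof}
By Lemma~\ref{lem:acyclic} (ii), the morphism spaces of $\B_n$ are stably finite. Hence
$X'(B)$ is stably finite for every compact $X'$ and every $B\in\B_n$.

Suppose that we have constructed a compact object $X^{(j-1)}$ whose value at $G_{w_i}$ is
acyclic for all $i<j$. Choose a finite-dimensional summand $V_j$ of $X^{(j-1)}(G_{w_j})$ with
acyclic complement, and let $X^{(j)}$ be the cone of the evaluation map
$h(G_{w_j})\ot V_j\to X^{(j-1)}$. It is compact. Its value at $G_{w_i}$ is acyclic for $i<j$ by
Proposition~\ref{prop:exceptional} (i), and for $i=j$ by
Proposition~\ref{prop:exceptional} (ii).

Thus $X^{(n!)}$ is right orthogonal to the triangulated subcategory $\mathcal T$ generated by
the grading shifts of the $h(G_w)$. The functor $h$ is defined on all $\pa$-bimodules. It takes
the sequences in Lemma~\ref{lem:devissage} to exact sequences, because they split as sequences
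of bimodules. By that lemma, $\mathcal T$ contains $h(B)$ for every $B\in\B_n$. Hence every
$X^{(n!)}(B)$ is acyclic, that is, $X^{(n!)}\simeq0$.
\end{proof}

\begin{theorem}\label{th:main}
For every $n$ and every field $\k$ of characteristic $p>0$, the assignment $b_i\mapsto[B_i]$
defines an isomorphism of $\Op$-algebras
$$\Op\ot_\A\HH_n\overset{\sim}{\longrightarrow}K_0(\B_n,\pa).$$
The classes $[G_w]$ $(w\in\Sym_n)$ form an $\Op$-basis of $K_0(\B_n,\pa)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:full}, the classes $[G_w]$ span $K_0(\B_n,\pa)$. For $y\in\Sym_n$,
evaluation at $G_y$ induces an $\Op$-linear map $\chi_y\colon K_0(\B_n,\pa)\to\Op$. By
Proposition~\ref{prop:exceptional}, the matrix $(\chi_y[G_w])$ is unitriangular. Hence the
$[G_w]$ form a basis.

By Proposition~\ref{prop:relations}, the classes $[B_i]$ satisfy the relations in
Definition~\ref{def:Hecke}. The resulting homomorphism takes the basis $\{\ch G_w\}$ of
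$\Op\ot_\A\HH_n$ to the basis $\{[G_w]\}$, and so it is an isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe} N. Abe, {\em A bimodule description of the Hecke category},
Compos. Math. {\bf 157} (2021), 2133--2159.

\bibitem{Bo} A. I. Bondal, {\em Representation of associative algebras and coherent sheaves},
Math. USSR-Izv. {\bf 34} (1990), 23--42.

\bibitem{BKM} J. Brundan, A. Kleshchev and P. J. McNamara, {\em Homological properties of
finite-type Khovanov-Lauda-Rouquier algebras}, Duke Math. J. {\bf 163} (2014), 1353--1404.

\bibitem{CF} L. Crane and I. B. Frenkel, {\em Four-dimensional topological quantum field theory,
Hopf categories, and the canonical bases}, J. Math. Phys. {\bf 35} (1994), 5136--5154.

\bibitem{EK} B. Elias and M. Khovanov, {\em Diagrammatics for Soergel categories},
Int. J. Math. Math. Sci. (2010), Art. ID 978635.

\bibitem{EQ1} B. Elias and Y. Qi, {\em An approach to categorification of some small quantum
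groups II}, Adv. Math. {\bf 288} (2016), 81--151.

\bibitem{EQ2} B. Elias and Y. Qi, {\em A categorification of quantum $\mathfrak{sl}(2)$ at prime
roots of unity}, Adv. Math. {\bf 299} (2016), 863--930.

\bibitem{EQ3} B. Elias and Y. Qi, {\em Categorifying Hecke algebras at prime roots of unity,
part I}, Trans. Amer. Math. Soc. {\bf 376} (2023); arXiv:2005.03128.

\bibitem{EQ4} B. Elias and Y. Qi, {\em Actions of $\mathfrak{sl}_2$ on algebras appearing in
categorification}, Quantum Topol. {\bf 14} (2023); numbering as in arXiv:2103.00048.

\bibitem{EW} B. Elias and G. Williamson, {\em Soergel calculus},
Represent. Theory {\bf 20} (2016), 295--374.

\bibitem{KK} S.-J. Kang and M. Kashiwara, {\em Categorification of highest weight modules via
Khovanov-Lauda-Rouquier algebras}, Invent. Math. {\bf 190} (2012), 699--742.

\bibitem{KKO} S.-J. Kang, M. Kashiwara and S.-j. Oh, {\em Supercategorification of quantum
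Kac-Moody algebras}, Adv. Math. {\bf 242} (2013), 116--162.

\bibitem{Kh} M. Khovanov, {\em Hopfological algebra and categorification at a root of unity: the
first steps}, J. Knot Theory Ramifications {\bf 25} (2016), 1640006.

\bibitem{KL} M. Khovanov and A. D. Lauda, {\em A diagrammatic approach to categorification of
quantum groups I}, Represent. Theory {\bf 13} (2009), 309--347; {\em II}, Trans. Amer. Math. Soc.
{\bf 363} (2011), 2685--2700.

\bibitem{KLMS} M. Khovanov, A. D. Lauda, M. Mackaay and M. Sto\v si\'c, {\em Extended graphical
calculus for categorified quantum $\mathfrak{sl}(2)$}, Mem. Amer. Math. Soc. {\bf 219} (2012).

\bibitem{KQ} M. Khovanov and Y. Qi, {\em An approach to categorification of some small quantum
groups}, Quantum Topol. {\bf 6} (2015), 185--311.

\bibitem{La} A. D. Lauda, {\em A categorification of quantum $\mathfrak{sl}(2)$},
Adv. Math. {\bf 225} (2010), 3327--3424.

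\bibitem{Mc} P. J. McNamara, {\em Finite dimensional representations of Khovanov-Lauda-Rouquier
algebras I: finite type}, J. Reine Angew. Math. {\bf 707} (2015), 103--124.

\bibitem{Qi} Y. Qi, {\em Hopfological algebra}, Compos. Math. {\bf 150} (2014), 1--45.

\bibitem{QS} Y. Qi and J. Sussan, {\em On some $p$-differential graded link homologies},
Forum Math. Pi {\bf 10} (2022), e26.

\bibitem{Ri} C. M. Ringel, {\em Representations of $K$-species and bimodules},
J. Algebra {\bf 41} (1976), 269--302.

\bibitem{Ro} R. Rouquier, {\em 2-Kac-Moody algebras}, arXiv:0812.5023.

\bibitem{So} W. Soergel, {\em Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln \"uber
Polynomringen}, J. Inst. Math. Jussieu {\bf 6} (2007), 501--525.

\end{thebibliography}

\end{document}
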